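# A short proof of the classification of reduced 2-nilpotent simplicial groups, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Mikhailov stated a classification of reduced 2-nilpotent simplicial groups by homology and boundary invariants $b,\beta$. We give an elementary proof of the classification, which also realizes all morphisms of the invariants and not only the isomorphisms. One definition has to be corrected: $\beta$ must not be reduced modulo an indeterminacy. We show by an explicit example that without this correction the theorem is false.

## 1. Statements

### Notation

Fix $r\ge1$. A *nil-group* is a group of nilpotency class at most 2. Let $\mathcal H_r=\mathsf{Ho(sNil)}_r$ be the homotopy category of simplicial nil-groups that are trivial in degrees $<r$. We represent its objects by free ones (§2). The Moore complex is $N_nG=\bigcap_{i>0}\ker d_i$, with $d=d_0$. The *chain complex* of a free object $G$ is $NG^{ab}$, and $H_*G$ is the homology of this complex.

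The letters $Y,Y'$ denote complexes of free abelian groups vanishing in degrees $<r$. With $K$ the Dold–Kan inverse of $N$, put
$$LY=N\Lambda^2KY.$$
This is $\mathbb Z^\Lambda_\#Y$ in [BM]. We write $[-,-]$ for chain homotopy classes and $\Sigma$ for the shift. Thus $[Y,\Sigma T]$ is the group of maps $k:Y\to T$ of degree $-1$ with $dk+kd=0$, modulo the maps $dt-td$ with $t$ of degree 0.

Let $C(A,n)$ be a free resolution of the abelian group $A$, placed in degrees $n,n+1$. Put $H_n(A,T)=[C(A,n),T]$. There is a natural exact sequence
$$0\to \operatorname{Ext}(A,H_{n+1}T)\xrightarrow{\Delta}H_n(A,T)\xrightarrow{\mu}\operatorname{Hom}(A,H_nT)\to0. \tag{1}$$
We identify $H_{n-1}(A,T)$ with $H_n(A,\Sigma T)$.

For a graded abelian group $B$ vanishing in degrees $<r$, put $CB=\bigoplus_nC(B_n,n)$. By (1), each class in $[CB,CB']$ is uniquely of the form $C\phi+\alpha$, with $\phi:B\to B'$ and $\alpha=(\alpha_n)\in\prod_n\operatorname{Ext}(B_n,B'_{n+1})$.

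### Previous results

Simplicial abelian groups are classified by the Dold–Kan theorem. Whitehead [W] classified simply connected 4-dimensional complexes by homology and two invariants $b,\beta$. The rational 2-nilpotent case follows from Quillen [Q2].

Baues and Mikhailov [BM, §8] proposed a common generalization. A *homological bype* is a triple $(B,b,\beta)$ with
$$b_n:B_n\to H_{n-1}LCB,\qquad \beta_n\in \frac{H_{n-1}(B_n,LCB)}{\Delta(b_{n+1})_*\operatorname{Ext}(B_n,B_{n+1})},\qquad \mu\beta_n=b_n. \tag{2}$$
A morphism is a homomorphism $\phi:B\to B'$ such that, for some $\alpha$ and all $n$,
$$L(C\phi+\alpha)_*\beta_n\equiv\phi_n^*\beta'_n \pmod{\Delta(b'_{n+1})_*\operatorname{Ext}(B_n,B'_{n+1})}. \tag{3}$$
They write $L(C\phi+\alpha)$ in its quadratic expansion. Their additional condition on $b$ results from applying $\mu$ to (3), and it makes (3) independent of representatives.

They define a functor $h\lambda$ from $\mathcal H_r$ to homological bypes. It has $B=H_*G$, and $b,\beta$ are given by the connecting maps of the fibration $\Lambda^2G^{ab}\to G\to G^{ab}$. Their main result [BM, Theorem 8.2] asserts that $h\lambda$ is essentially surjective ("representative"), reflects isomorphisms, and is full on isomorphisms. Their Theorem 7.1 asserts the same for the functor $\lambda$, which retains the chain complex in place of $B$.

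The only earlier argument I know is theirs [BM, §12 and Appendix B]. It establishes a Blakers–Massey property for simplicial nil-groups, uses [B2] to transfer the towers of categories and the obstruction theory of [B1], and then deforms chain maps inductively.

### New results

Let $\mathcal P_r$ be the category of pairs $(Y,k)$ with $k\in[Y,\Sigma LY]$. A morphism $(Y,k)\to(Y',k')$ is a class $f\in[Y,Y']$ with $Lf\circ k=k'\circ f$.

**Theorem A.** *There is a functor $\mathcal H_r\to\mathcal P_r$, $G\mapsto(NG^{ab},k_G)$, which is full, is essentially surjective, and reflects isomorphisms.*

Define a *refined bype* as in (2), but without the quotient, so that $\beta_n\in H_{n-1}(B_n,LCB)$. A morphism of refined bypes is a homomorphism $\phi$ such that, for some $\alpha$ and all $n$,
$$L(C\phi+\alpha)_*\beta_n=\phi_n^*\beta'_n+\Delta(b'_{n+1})_*\alpha_n. \tag{4}$$

**Theorem B (the Baues–Mikhailov theorem, corrected).** *The functor $h\lambda$ lifts to a functor from $\mathcal H_r$ to refined bypes which is full, is essentially surjective, and reflects isomorphisms. In particular, the lift is full on isomorphisms, bijective on isomorphism classes, and surjective on automorphism groups.*

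Both theorems hold for every $r\geq1$, with no finiteness assumptions. Their proofs use only the standard facts of §2, and no result of [BM], [B1] or [B2].

Theorem B differs from the printed statement by the change in the definition of bypes. The printed statement cannot be proved, because its third assertion is false.

**Theorem C.** *With the definitions of [BM], the following hold for every $r\ge1$.*

1. *The functors $\lambda$ and $h\lambda$ are essentially surjective and reflect isomorphisms.*
2. *There are non-isomorphic $G_0,G_1\in\mathcal H_r$ with $\lambda G_0=\lambda G_1$. Hence neither $\lambda$ nor $h\lambda$ is full on isomorphisms. Nor is any other functor that assigns to $G$ a homological bype with underlying group $H_*G$.*
3. *A morphism $h\lambda G=(B,b,\beta)\to h\lambda G'=(B',b',\beta')$ is induced by a map $G\to G'$ in each of the following cases:*
   - *(a) $(b'_{n+1})_*$ vanishes on $\operatorname{Ext}(B_n,B'_{n+1})$ for all $n$, for example if $B$ is free or $B'$ is divisible;*
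   - *(b) $B_{r+3}$ is free and $B_n=0$ for $n>r+3$.*

Cases (a) and (b) include the situations considered by Quillen and Whitehead respectively.

## 2. Standard facts

**Free objects.** A simplicial nil-group is *free* if it is degreewise a free nil-group, on bases closed under degeneracies. By Quillen [Q1, II.4], simplicial nil-groups form a simplicial model category in which all objects are fibrant and free objects are cofibrant. An $r$-reduced object has an $r$-reduced free resolution and an $r$-reduced cylinder. So $\mathcal H_r$ is equivalent to the category of $r$-reduced free objects and homotopy classes of homomorphisms.

**Moore complexes** [M, §§17, 22]. The functor $N$ is exact on simplicial groups, and short exact sequences give long exact homotopy sequences. For abelian $X$ one has
$$X_q=\bigoplus_{\eta:[q]\twoheadrightarrow[n]}\eta^*N_nX. \tag{5}$$
Chain homotopic maps correspond to simplicially homotopic maps, so $L$ preserves chain homotopy [D].

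**Commutators.** By Witt's theorem (see [BJP, Lemma 11]), a free nil-group $F$ is naturally a central extension of $F^{ab}$ by $\Lambda^2F^{ab}$. The element $\bar a\wedge\bar b$ corresponds to the commutator of $a$ and $b$. For a free object $G$ with chain complex $Y$ we therefore have natural central extensions, compatible with $d$:
$$0\to (LY)_n\to N_nG\to Y_n\to0. \tag{6}$$
We write $G$ multiplicatively and $LY$ additively.

**Cells** (Kan [K]). Let $z\in N_{n-1}G$ with $dz=1$. To *attach an $n$-cell along $z$* is to take the pushout of the free simplicial nil-groups on $\partial\Delta^n\subset\Delta^n$ along the map with faces $(z,1,\dots,1)$. This freely adjoins an element $e\in N_n$ with $de=z$, together with its degeneracies. By (5), it adds one generator to the chain complex. A homomorphism $g:G\to G'$ extends by $e\mapsto e'$ exactly when $e'\in N_nG'$ and $de'=g(z)$.

Conversely, let $G$ be free, and lift a basis of each $Y_n$ arbitrarily to $N_nG$. Then *these lifts are the cells of a cell decomposition of $G$*. Indeed, by (5), the lifts and their degeneracies map to a basis of each $G_q^{ab}$. They are therefore a basis of $G_q$: a map of free nil-groups that is bijective on abelianizations is bijective, by Witt's extension and the five lemma.

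We write $G^{(n)}$ for the subobject generated by the cells of dimension $\le n$. It agrees with $G$ in degrees $\le n$.

## 3. Proof of Theorem A

The idea is to lift $Y$ to a complex of free groups, map this complex into $NG$, and measure the failure of that map to commute with the differentials.

### 3.1. Lifts and their defects

For each $Y$ make the following choices. Write $Y_n=Z_n\oplus W_n$, where $Z_n$ is the group of cycles. This is possible because $dY_n$ is free. Let $E_n$ be the union of a basis of $Z_n$ and a basis of $W_n$. Let $F_n$ be the free group on $E_n$, with abelianization map $a\mapsto\bar a\in Y_n$. Let $R_n\subset F_n$ be the subgroup generated by the basis of $Z_n$. Choose homomorphisms
$$D:F_n\to R_{n-1}\subset F_{n-1}$$
that cover $d$ and are trivial on $R_n$. Then $DD$ is trivial.

Let $G'$ be free with chain complex $Y'$, and let $u:Y\to Y'$ be a chain map. A *lift* of $u$ is a family of homomorphisms $\tau:F_n\to N_nG'$ covering $u$. Lifts exist because the $F_n$ are free.

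Since (6) is central, two homomorphisms $F_n\to N_mG'$ that agree in $Y'_m$ differ by a unique homomorphism $Y_n\to(LY')_m$. (This familiar observation also underlies the description of the category of nil-groups as a linear extension; see [JP].) So each lift has a *defect* $v:Y_n\to(LY')_{n-1}$, defined by
$$d\tau(a)=\tau(Da)\cdot v(\bar a). \tag{7}$$
Applying $d$ to (7), and using (7) for $Da$, gives $vd+dv=0$.

The other lifts of $u$ are exactly the maps $a\mapsto\tau(a)\,t(\bar a)$, for arbitrary $t:Y\to LY'$ of degree 0. Such a lift has defect $v+dt-td$. Hence:

> The defects of the lifts of $u$ are precisely the representatives of a single class $\partial(u)\in[Y,\Sigma LY']$.

For $G$ free with chain complex $Y$, define $k_G=\partial(\mathrm{id}_Y)$.

**Lemma 1.** $\partial(u)=k_{G'}\circ u$.

*Proof.* First let $x,y\in Y'_m$ be cycles. We claim that $x\wedge y\in(LY')_m$ is a boundary. Since $Y'_0=0$, we may assume $m\ge1$. Put $w=s_0x\wedge(s_0y-s_1y)$. Then $d_1$ kills the second factor, and each $d_i$ with $i\ge2$ kills the first. Also $d_0s_1y=s_0d_0y=0$. Thus
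$$w\in(LY')_{m+1},\qquad dw=x\wedge y. \tag{8}$$

Now let $\sigma'$ be a lift of $\mathrm{id}_{Y'}$, with defect $k'$. Choose homomorphisms $U:F_n\to F'_n$ covering $u$, with $U(R_n)\subset R'_n$. Then $\sigma'U$ is a lift of $u$. Its defect is $k'u+c$, where
$$c(\bar a)=\sigma'\big((UDa)^{-1}\,D'Ua\big).$$
For $a\in R_n$, both $Da$ and $D'Ua$ are trivial. So $c$ vanishes on $Z_n$.

For any $a$, the element $(UDa)^{-1}D'Ua$ lies in $R'_{n-1}$ and maps to zero in $(R'_{n-1})^{ab}=Z'_{n-1}$. It is therefore a product of commutators of elements of $R'_{n-1}$. So $c(\bar a)$ is a sum of elements $x\wedge y$ with $x,y$ cycles, and it is a boundary by (8).

Since $W_n$ is free, there is thus a map $t:Y\to LY'$ with $t(Z_n)=0$ and $dt=c$. Then $td=0$, so $c=dt-td$. ∎

### 3.2. Functoriality

Let $\sigma$ be a lift of $\mathrm{id}_Y$ to $G$, with defect $k$. Let $g:G\to G'$ induce $f:Y\to Y'$. By naturality of (6), $g\sigma$ is a lift of $f$ with defect $Lf\circ k$. Lemma 1 gives
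$$Lf\circ k_G=k_{G'}\circ f.$$
Taking $g=\mathrm{id}$, with two different sets of choices, shows that $k_G$ does not depend on the choices. Homotopic homomorphisms induce chain homotopic maps. So we have a functor $\mathcal H_r\to\mathcal P_r$.

### 3.3. Fullness

Keep $\sigma$ and $k$. Let $f:Y\to Y'$ be a chain map with $Lf\circ k_G=k_{G'}\circ f$. By Lemma 1, $Lf\circ k$ represents $\partial(f)$. So $f$ has a lift $\tau$ whose defect is exactly $Lf\circ k$.

By §2, the elements $\sigma(e)$, $e\in E_n$, are cells of $G$. We define $g:G\to G'$ by $g(\sigma e)=\tau e$, inductively over the skeleta.

Suppose $g$ is defined on $G^{(n-1)}$. In degrees $<n$ it satisfies $g\sigma=\tau$, so it induces $f$ on $Y$ and restricts to $Lf$ on $LY$. For $e\in E_n$ we get
$$g(d\sigma e)=g\big(\sigma(De)\cdot k(\bar e)\big)=\tau(De)\cdot Lf(k\bar e)=d\tau e.$$
Hence $g$ extends over the $n$-cells. The resulting homomorphism induces $f$.

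### 3.4. Essential surjectivity

Given $(Y,k)$, choose a representative of $k$. We build $G$ with one cell $\sigma(e)$ for each $e\in E_n$, so that
$$d\sigma(a)=\sigma(Da)\cdot k(\bar a)\qquad(a\in F_n). \tag{9}$$

Suppose $G^{(n-1)}$ has been built, with chain complex $Y_{\le n-1}$ and with (9) valid in degrees $<n$. In those degrees $LY$ depends only on $Y_{\le n-1}$, so it lies in $NG^{(n-1)}$. For $e\in E_n$, the element $z_e=\sigma(De)\,k(\bar e)$ is therefore defined. It is a cycle:
$$dz_e=\sigma(DDe)\cdot k(d\bar e)\cdot dk(\bar e)=1.$$
Attach a cell $\sigma(e)$ along each $z_e$, and extend $\sigma$ multiplicatively to $F_n$. Both sides of (9) are homomorphisms in $a$, so (9) holds in degree $n$. Since $z_e$ covers $d\bar e$, the new chain complex is $Y_{\le n}$.

The union $G$ is free and $r$-reduced, and it has chain complex $Y$. By (9), $k_G=k$.

### 3.5. Reflection of isomorphisms

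Suppose $g:G\to G'$ induces an isomorphism on homology. The induced map $f$ of free complexes is then a chain homotopy equivalence, and hence so is $Lf$. By the long exact sequence of (6) and the five lemma, $g$ is a weak equivalence. This proves Theorem A. ∎

## 4. Proof of Theorem B

For each $G$, with $B=H_*G$, choose a homotopy equivalence $CB\to NG^{ab}$ inducing the identity on homology. This is the same choice as in the definition of $h$ in [BM]. Transport $k_G$ to $CB$.

Let $i_n:C(B_n,n)\to CB$ be the inclusions. Since $CB$ is their direct sum, a class $k\in[CB,\Sigma LCB]$ is the same as an arbitrary sequence
$$\beta_n=k\circ i_n\in H_{n-1}(B_n,LCB).$$
Put $b_n=\mu\beta_n=H_n(k)$. This identifies pairs $(CB,k)$ with refined bypes. By naturality of (1),
$$k'\circ(C\phi+\alpha)\circ i_n=\phi_n^*\beta'_n+\Delta(b'_{n+1})_*\alpha_n. \tag{10}$$
So (4) says exactly that $C\phi+\alpha$ is a morphism in $\mathcal P_r$. The morphisms of refined bypes are thus the maps induced on homology by morphisms in $\mathcal P_r$.

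Theorem A now gives a full and essentially surjective functor from $\mathcal H_r$ to refined bypes. It reflects isomorphisms by §3.5.

It remains to check that this functor lifts $h\lambda$. Put $X=G^{ab}$ and $Y=NX$. Baues and Mikhailov use the connecting maps
$$H_n(A,Y)=\pi_n(A,X)\longrightarrow\pi_{n-1}(A,\Lambda^2X)=H_{n-1}(A,LY) \tag{11}$$
of the fibration $\Lambda^2X\to G\to X$. Here $\pi_n(A,-)$ denotes homotopy classes of maps from a Moore object, that is, a free object with chain complex $C(A,n)$. Their $b_n$ is (11) for $A=\mathbb Z$. Their $\beta_n$ is the coset of the image of $i_n$, for $A=B_n$. So the following lemma completes the proof.

**Lemma 2.** *The map (11) is $u\mapsto k_G\circ u$.*

*Proof.* By (8), $H_0LY=H_1LY=0$. The target of (11) therefore vanishes for $n=1$, and we may assume $n\ge2$.

Choose $E,F,D$ for the complex $C(A,n)$. Build a free object $Q$ with two cells $e$ and $e^-$, of dimensions $m$ and $m-1$, for each $e\in E_m$, $m=n,n+1$. Extend $e\mapsto e^-$ multiplicatively to $F_m$, and attach the cells by
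$$de^-=\big((De)^-\big)^{-1},\qquad de=(De)\,e^-.$$
The right sides are cycles because $D$ is trivial on $F_n$.

The cells $e^-$ span a Moore object $M$ of degree $n-1$. The chain complex of $Q$ is the cone on that of $M$, so $Q$ is contractible by §3.5. Thus $Q$ is a cone on $M$, and $Q/M=\Sigma M$ is a Moore object of degree $n$.

Let $\tau$ be a lift of $u:C(A,n)\to Y$, with defect $v$. By (7) and $dv=-vd$, the assignment $e\mapsto\tau(e)$, $e^-\mapsto v(\bar e)$ defines a homomorphism $Q\to G$. It covers the map $\Sigma M\to X$ given by $u$, and it restricts to the map $M\to\Lambda^2X$ given by $v$. By definition, the connecting map sends $u$ to the class of $v$. This class is $k_G\circ u$ by Lemma 1. ∎

## 5. Proof of Theorem C

By Lemma 2 and (10), the bype of [BM] remembers $k\in[CB,\Sigma LCB]$ exactly up to the changes
$$k\longmapsto k\circ(1+\alpha),\qquad H_*\alpha=0. \tag{12}$$
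The change of $k$ induced by the automorphism $1+\alpha$ is instead $k\mapsto L(1+\alpha)^{-1}\circ k\circ(1+\alpha)$. The counterexample exploits this difference.

### Part 1

Given a bype, replace its chain complex, if one is given, by $CB$. Choose representatives of the $\beta_n$ and apply Theorem B. This proves essential surjectivity. An isomorphism of bypes is an isomorphism on homology, so both functors reflect isomorphisms by §3.5. ∎

### Part 2

We use the shuffle map $\nabla:Y\otimes Y\to N(KY\otimes KY)$ and the Alexander–Whitney map $AW$ in the opposite direction [M, §29]. They are natural chain homotopy equivalences with $AW\circ\nabla=1$, and $\nabla$ commutes with the interchange of factors, with the usual sign.

Let $\langle a,b\rangle\in LY$ be the image of $\nabla(a\otimes b)$. Let $\rho:LY\to Y\otimes Y$ be the natural chain map induced by $p\wedge q\mapsto p\otimes q-q\otimes p$ followed by $AW$. Then
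$$d\langle a,b\rangle=\langle da,b\rangle+(-1)^{|a|}\langle a,db\rangle,\qquad \rho\langle a,b\rangle=a\otimes b-(-1)^{|a||b|}b\otimes a.$$

**The two groups.** Fix an odd $m\ge r$. Let $Y$ have basis $x_i,y_i$ for $1\le i\le4$, with $dy_i=3x_i$, $dx_i=0$ and
$$|x_1|=m,\qquad |x_2|=2m,\qquad |x_3|=2m+1,\qquad |x_4|=3m+1.$$
Thus $Y=CB$, where $B$ is $\mathbb Z/3$ in each of these four degrees. For $\varepsilon\in\{0,1\}$ define $k_\varepsilon:Y\to LY$ of degree $-1$ by the following table.

| $i$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|
| $k_\varepsilon x_i$ | $0$ | $0$ | $\langle x_1,x_1\rangle$ | $\langle x_1,x_2\rangle$ |
| $k_\varepsilon y_i$ | $0$ | $\varepsilon\langle x_1,x_1\rangle$ | $\langle x_1,y_1\rangle$ | $\langle x_1,y_2\rangle$ |

Since $m$ is odd, $d\langle x_1,y_i\rangle=-3\langle x_1,x_i\rangle$. Hence $dk_\varepsilon+k_\varepsilon d=0$. Let $G_\varepsilon$ realize $(Y,k_\varepsilon)$, as in §3.4.

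**Their bypes are equal.** Let $\alpha:Y\to Y$ send $y_2$ to $x_3$ and the other basis elements to zero. It is a chain map, it is zero on homology, and $k_1=k_0(1+\alpha)$. By (12), $\lambda G_0=\lambda G_1$.

**They are not isomorphic in $\mathcal H_r$.** The complex $V=Y/3Y$ has zero differential. So $\delta_\varepsilon=\rho k_\varepsilon \bmod 3$ is a linear map $V\to V\otimes V$ that depends only on the homotopy class of $k_\varepsilon$. By §3.2, an isomorphism $G_0\cong G_1$ would give an automorphism $f$ of $V$ with $(f\otimes f)\delta_0=\delta_1f$. It would follow that
$$f^{\otimes3}\,(\delta_0\otimes1)\delta_0=(\delta_1\otimes1)\delta_1\,f.$$

Let $V'$ be the span of $x_1,y_1,x_2,y_2$. The map $\delta_0$ kills $V'$ and has image in $V'\otimes V'$, so $(\delta_0\otimes1)\delta_0=0$. On the other hand,
$$(\delta_1\otimes1)\delta_1(y_4)=(\delta_1\otimes1)(x_1\otimes y_2+y_2\otimes x_1)=2\,x_1\otimes x_1\otimes x_1\ne0.$$
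This is a contradiction.

**Other functors.** The group $[Y,\Sigma LY]$ is finitely generated and killed by 3, so it is finite. By Theorem A there are finitely many homotopy types with homology $B$. The functor $h\lambda$ maps them onto the isomorphism classes of homological bypes with underlying group $B$, and it does not do so injectively. So there are strictly fewer such classes of bypes than homotopy types. A functor that is full on isomorphisms is injective on isomorphism classes, so none exists with underlying group $H_*G$. ∎

### Part 3

Put $Y=CB$ and $Y'=CB'$. By (3) and (10), a morphism $\phi$ of homological bypes satisfies
$$L(C\phi+\alpha)\circ k=k'\circ(C\phi+\alpha') \tag{13}$$
for some $\alpha$ and $\alpha'$. By Theorem A it suffices to arrange that $\alpha=\alpha'$.

In case (a), the right side of (13) does not depend on $\alpha'$, by (10).

For case (b), note that (8) gives $H_jLS=0$ for any complex $S$ of free abelian groups vanishing below a degree $j\ge1$. In particular $b'_{r+1}=0$, so by (10) we may assume $\alpha'_r=\alpha_r$.

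Put $f=C\phi+\alpha$ and $\gamma=\alpha'-\alpha$. Each component $\gamma_n$ is represented by a chain map concentrated in degree $n+1$, and $\gamma_r=0$. So $\gamma=pq$ for a chain map $p$, where $q:Y\to S=Y/Y_{\le r+1}$ is the projection.

There is a splitting
$$L(Y\oplus S)=LY\oplus J,\qquad J\simeq(Y\otimes S)\oplus LS.$$
Since $S$ vanishes below degree $r+2$, we have $H_jJ=0$ for $j\le r+2$. By (1) and the hypothesis on $B$, this gives $[Y,\Sigma J]=0$. The two maps $(1,q),(1,0):Y\to Y\oplus S$ therefore satisfy $L(1,q)\circ k=L(1,0)\circ k$. Compose with $L$ of the map $(f,p):Y\oplus S\to Y'$, and use (13):
$$L(f+\gamma)\circ k=Lf\circ k=k'\circ(f+\gamma).$$
Thus $f+\gamma$ is a morphism in $\mathcal P_r$ inducing $\phi$. ∎

For $r=m=1$, the example of Part 2 has $B_4=\mathbb Z/3$ and $B_n=0$ for $n>4$. So for $r=1$ the freeness hypothesis in (b) cannot be dropped.
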